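\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A (Ferromagnetic Case)}
\newtheorem*{theoremB}{Theorem B (Antiferromagnetic Case)}
\newtheorem*{theoremC}{Theorem C (Jordan Curves)}
\newtheorem*{theoremD}{Theorem D (Additional Components)}
\newtheorem*{theoremE}{Theorem E (Renormalization Procedure)}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The limit set of Lee-Yang zeros for the Potts Model]{The shape of the limit set of Lee-Yang zeros for the Potts Model on the Cayley Tree}
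\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the $q$-state Potts Model on the Cayley Tree of branching number $d$, with field variable $z$ and temperature variable $t$. For all $q,d\ge2$ we give explicit formulae for the points of $(0,\infty)$ at which the Lee-Yang zeros accumulate. There is at most one in the ferromagnetic case and there are at most three in the antiferromagnetic case. Pannipitiya and Roeder treated $d=2$. They also proposed that the ferromagnetic limit set of zeros cuts the plane into two components when it meets $(0,\infty)$, and has connected complement otherwise.

We disprove both halves of this description for every $q\ge3$ and $d\ge2$. In particular, there are infinitely many components whenever the zeros accumulate at a positive $z\neq1$. For the three-state model on the binary tree we find the exact range of validity of the first half: the limit set is a Jordan curve around the origin if and only if $t\le1/4$. The proofs use holomorphic motions, parabolic implosion, and Siegel disks of horn maps.
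\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study by Pannipitiya and Roeder \cite{PR} of the Lee-Yang zeros of the Potts Model on the Cayley Tree. We first recall the model and their results. The background from complex dynamics is in Section \ref{SEC:BG}.

We write $\D$ for the open unit disk, $\T$ for its boundary, and $\C^*=\C\setminus\{0\}$. Throughout, $q,d\ge2$ are integers.

\subsection{Lee-Yang zeros for the Potts Model}
A configuration on a finite graph assigns a spin from $\{0,\dots,q-1\}$ to each vertex. An edge with equal spins at its ends has energy $-J$, and a vertex with spin $0$ has energy $-h$. At temperature $T$ put $z=e^{-h/T}$ and $t=e^{-J/T}$. Up to a monomial factor, the partition function is
\[
Z(z,t)=\sum_{\text{configurations}} t^{\#\{\text{edges with unequal spins}\}}\,z^{\#\{\text{vertices with nonzero spin}\}}.
\]
The model is ferromagnetic for $0<t<1$ and antiferromagnetic for $t>1$. The zeros of $Z(\cdot,t)$ are the \emph{Lee-Yang zeros}. None is positive, but along a sequence of graphs they can approach $(0,\infty)$. Lee and Yang \cite{LY} identified this as the mechanism of phase transitions.

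\subsection{The Cayley Tree}
In the rooted Cayley Tree of depth $n$ and branching number $d$, all leaves are at distance $n$ from the root and every other vertex has $d$ children. The unrooted tree is obtained by giving the root $d+1$ children. Fix either family and let $Z_n$ be its partition functions. The \emph{limit set} $\cL=\cL(t,q,d)$ consists of the points all of whose neighborhoods contain zeros of infinitely many $Z_n$. All our results hold for both families.

The results of \cite{PR} are phrased in terms of the closure $\mathcal B$ of the set of all zeros. Since $\mathcal B\setminus\cL$ consists of isolated zeros, $\mathcal B$ and $\cL$ meet $(0,\infty)$ in the same set and have the same number of complementary components.

\subsection{Main Results}
Let $t\in(0,\infty)\setminus\{1\}$ and put
\[
a=1+(q-2)t,\qquad b=(q-1)t,\qquad M(w)=\frac{t+aw}{1+bw},\qquad \cZ(w)=\frac{w}{M(w)^d}.
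\]
The quantity $\tau=\sqrt{bt/a}$ increases with $t$, and its inverse function is
\[
\mathsf t(\tau)=\frac{(q-2)\tau^2+\tau\sqrt{(q-2)^2\tau^2+4(q-1)}}{2(q-1)}.
\]
Define
\[
t_1=\frac{d-1}{d+q-1},\qquad t_2=\mathsf t\Big(\frac{d-1}{d+1}\Big),\qquad t_3=\mathsf t\Big(\frac{d+1}{d-1}\Big).
\]
Then $t_1\le t_2<1<t_3$, and $t_1=t_2$ only for $q=2$. If $t\le t_2$ or $t\ge t_3$, the quadratic equation
\begin{equation}\label{EQ:QUAD}
(t+aw)(1+bw)=d\,|a-bt|\,w
\end{equation}
has positive roots $w_-\le w_+$.

\begin{theoremA}
For $q,d\ge2$ and $0<t<1$,
\[
\cL\cap(0,\infty)=\begin{cases}\{1\}&\text{if } t\le t_1,\\ \{\cZ(w_+)\}&\text{if } t_1<t\le t_2,\\ \emptyset&\text{if } t>t_2.\end{cases}
\]
\end{theoremA}

\begin{theoremB}
Let $q,d\ge2$. If $1<t<t_3$, then $\cL\cap(0,\infty)=\emptyset$. If $t\ge t_3$, then
\[
\cL\cap(0,\infty)=\begin{cases}\{\cZ(w_-),\cZ(w_+),1\}&\text{if }(d+1-q)\,t\ge d+1,\\ \{\cZ(w_-),\cZ(w_+)\}&\text{otherwise.}\end{cases}
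\]
\end{theoremB}

\begin{remark}
For $d=2$ these are Theorems A--C of \cite{PR}. The additional point $z=1$, found there for the Ising Model only, occurs at some temperature exactly when $q\le d$.
\end{remark}

We now leave the real axis. Computer images for $q=3$ and $d=2$ led to the following conjectural description in \cite[Remark 7]{PR}, where the question is also raised for all $q\ge3$.
\begin{itemize}
\item[(I)] For $0<t\le t_2$, the set $\C^*\setminus\cL$ has exactly two components, one adjacent to $0$ and one to $\infty$.
\item[(II)] For $t_2<t<1$, the set $\C^*\setminus\cL$ is connected.
\end{itemize}
It is formulated there for $\mathcal B$ and for an active locus. By Proposition \ref{PROP:LA} below, the formulations are equivalent.

\begin{theoremC}
The limit set $\cL$ is a Jordan curve separating $0$ from $\infty$ in each of these cases:
\begin{itemize}
\item[(a)] $q\ge3$, $d\ge2$, and $0<t\le t_0:=\big(4d(q-1)^d\big)^{-1/(d-1)}$;
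\item[(b)] $q=3$, $d=2$, and $0<t\le t_1=1/4$.
\end{itemize}
\end{theoremC}

\begin{theoremD}
Let $q\ge3$ and $d\ge2$.
\begin{itemize}
\item[(a)] For every $t\in(t_1,t_2]$, the set $\C^*\setminus\cL$ has infinitely many components.
\item[(b)] The number of components tends to infinity as $t\downarrow t_2$.
\item[(c)] If $d=2$, then $\C^*\setminus\cL$ is disconnected for all $t\in(t_4,1)$, where $t_4<1$ is the positive root of $(2q^2-7q+7)t^2-(q-2)t-1$.
\end{itemize}
\end{theoremD}

For $d=2$ the number $t_2$ is the positive root of $9(q-1)t^2-(q-2)t-1$, so $t_4<t_2$ when $q\ge7$. We obtain the following.

\begin{corollary}
Both {\rm(I)} and {\rm(II)} are false for every $q\ge3$ and $d\ge2$. For $q=3$ and $d=2$, the conclusion of {\rm(I)} holds if and only if $t\le1/4$. For $q\ge7$ and $d=2$, the description fails at every $t\in(t_1,1)$.
\end{corollary}

\begin{remark}
Two ranges are left open. For $(q,d)\ne(3,2)$ we do not decide whether $\cL$ is a Jordan curve when $t_0<t\le t_1$. We also do not decide whether {\rm(II)} holds at the temperatures not covered by Theorem D. For $q=3$, $d=2$, these lie between $t_2\approx0.265$ and $t_4\approx0.640$.
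\end{remark}

The link with dynamics is the following recursion, which is \cite[Theorem D]{PR} when $d=2$.

\begin{theoremE}
Let $R_z(w)=zM(w)^d$. For $n\ge1$, the zeros of $Z_n$ are the solutions $z\in\C^*$ of
\[
z\,M\big(R_z^n(1)\big)^k=w_*:=\frac1{1-q},
\]
where $k=d$ for the rooted tree and $k=d+1$ for the unrooted tree.
\end{theoremE}

\subsection{Related Works}
For the ferromagnetic Ising Model ($q=2$) the limit set is a circle or an arc. This was proved by Chio, He, Ji, and Roeder \cite{CHJR} and extended to graphs of bounded degree by Peters and Regts \cite{PeRe}. In particular, Theorem A is known for $q=2$. Bencs, Buys, Guerini, and Peters \cite{BBGP} applied holomorphic motions to a non-critical marked point in the antiferromagnetic Ising Model. Our Section \ref{SEC:C} starts from the same idea.

For the Potts Model, Ghulghazaryan, Ananikian, and Sloot \cite{GAS} related the zeros to neutral periodic points by physical arguments and numerics. The positive fixed points of $R_z$ also describe Gibbs measures; see Bogachev and Rozikov \cite{BR}. Our proofs of Theorems A and B follow the plan of \cite{PR}. A soft criterion for activity and Singer's use of the Schwarzian derivative \cite{Sin} replace the discriminant computations made there.

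Theorem D rests on parabolic implosion \cite{Lav,Dou,Shi,Oud} and on the covering property of horn maps \cite{BE,Che}. We also borrow Yoccoz's function \cite{Yoc}, the comparison of perturbed Siegel disks with vector fields due to Buff and Ch\'eritat \cite{BC}, and the Wiman-Valiron method \cite{Hay}.

\subsection{Structure of the paper}
Section \ref{SEC:BG} relates $\cL$ to an active locus. Theorems A--D are proved in Sections \ref{SEC:A}--\ref{SEC:D}. Two technical lemmas are postponed to Appendices \ref{APP:ESC} and \ref{APP:LAV}, and Theorem E is derived in Appendix \ref{APP:REN}. No step depends on a computer.

\section{Background from complex dynamics and first consequences}\label{SEC:BG}

\subsection{Active and passive parameters}
Our general reference is \cite{Mil}. Let $f_\lambda$ be a holomorphic family of rational maps and $c(\lambda)$ a holomorphic marked point. A parameter is \emph{passive} if the functions $\lambda\mapsto f_\lambda^n(c(\lambda))$ form a normal family near it, and \emph{active} otherwise. We use four standard facts; see \cite[Lemmas 2--4]{PR} and \cite{Lyu}.
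\begin{itemize}
\item[(F1)] If the marked point is attracted to an attracting cycle, the parameter is passive.
\item[(F2)] If it lands non-persistently on a repelling cycle, the parameter is active.
\item[(F3)] If $\beta(\lambda)$ is holomorphic and not persistently exceptional, every active parameter is in the closure of $\{\lambda: f^n_\lambda(c(\lambda))=\beta(\lambda)\text{ for some }n\}$.
\item[(F4)] Parameters at which the marked point is attracted to attracting cycles of different periods lie in different components of the passive locus.
\end{itemize}
To see (F4), note that if the period is $k$ somewhere, then every limit function on that component is fixed by $f_\lambda^k$, by the Identity Theorem. So the two periods divide each other.

\subsection{Application to the renormalization map}
Let $\cA\subset\C^*$ be the active locus of the marked point $1$ for the family $R_z$. The critical values of $R_z$ are $0$ and $\infty$. A point $w\ne0,\infty$ is fixed exactly when $z=\cZ(w)$, and then its multiplier is
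\[
\rho(w)=\frac{d(a-bt)w}{(t+aw)(1+bw)}=1-\frac{w\cZ'(w)}{\cZ(w)}.
\]
Here $a-bt=(1-t)(1+b)$, so $\rho(1)=d(1-t)/(1+b)$. On $(0,\infty)$ the function $|\rho|$ increases up to the point
\[
\xi=\big((q-1)a\big)^{-1/2}
\]
and then decreases. Its maximum is $d|1-\tau|/(1+\tau)$, and (\ref{EQ:QUAD}) is the equation $|\rho|=1$.

For small $z$, the map $R_z$ contracts a small disk about $0$ which contains $0$, $R_z(1)$ and $R_z(\infty)$. Hence $0\notin\cL$, and $R_z$ has no parabolic cycle for small $z$. Also, $R_z$ is injective on $(0,\infty)$ for $z>0$, so $1$ is not preperiodic for small $z>0$. Therefore no relation $R_z^{n+k}(1)=R_z^n(1)$ holds identically, and
\begin{equation}\label{EQ:COUNT}
\text{the marked point is preperiodic for only countably many } z.
\end{equation}

\begin{lemma}\label{LEM:AL}
We have $\cA\subset\cL$ and $\cA\cap(0,\infty)=\cL\cap(0,\infty)$.
\end{lemma}

\begin{proof}
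Exceptional points are critical values, so they lie in $\{0,\infty\}$. Apply (F3) to the marked points $R_z^N(1)$ with $N$ arbitrarily large. Take $\beta=w_*$ for the rooted tree. For the unrooted tree take one of the $d+1\ge3$ local solutions of $zM(\beta)^{d+1}=w_*$ that differs from $0$ and $\infty$. This gives $\cA\subset\cL$.

If $z\in\cL\setminus\cA$, equicontinuity shows that
\begin{equation}\label{EQ:ACC}
\text{the orbit } R_z^n(1) \text{ accumulates at a point } v \text{ with } zM(v)^k=w_*.
\end{equation}
For $z>0$ this is impossible, since the orbit is positive and $w_*<0$.
\end{proof}

For $z>0$, the map $R_z^2$ is increasing and sends $(0,\infty)$ into a compact subset of itself. So $L(z)=\lim R_z^{2n}(1)$ exists.

\begin{lemma}\label{LEM:CRIT}
A parameter $z_0>0$ is passive if and only if $L(z_0)$ is an attracting fixed point of $R_{z_0}^2$.
\end{lemma}

\begin{proof}
One direction is (F1). Suppose that $z_0$ is passive. By Vitali's Theorem, $R_z^{2n}(1)$ converges on a disk about $z_0$ to a holomorphic family of fixed points $L(z)$ of $R_z^2$. Let $\mu(z)$ be the multiplier. An orbit that converges to a repelling point lands on it. So the open set $\{|\mu|>1\}$ is countable by (\ref{EQ:COUNT}), and hence empty.

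If $\mu(z_0)=1$, the Maximum Principle gives $\mu\equiv1$. Having a multiple fixed point is an algebraic condition, so $R_z^2$ would have one for every $z\in\C^*$. This is false for small $z$. Thus $0<\mu(z_0)<1$.
\end{proof}

\subsection{A normal form in the ferromagnetic case}\label{SEC:NF}
Let $q\ge3$ and $0<t<1$, so that $\xi,\tau\in(0,1)$. Note that $\tau=b\xi$. The substitution $u=\xi/w$ turns $R_z$ into the Ising map
\[
f_\lambda(u)=\lambda\, m(u)^d,\qquad m(u)=\frac{u+\tau}{1+\tau u},\qquad \lambda=\frac{\xi}{z\,m(\xi)^d}.
\]
The marked point becomes $u=\xi$, and we regard $\cA$ as a set of parameters $\lambda$ when convenient. The critical points are $-\tau$ and $-1/\tau$. A point $u$ is fixed when $\lambda=u/m(u)^d$, with multiplier
\[
\rho=\frac{d(1-\tau^2)}{1+\tau^2+\tau(u+1/u)}.
\]

If $|\lambda|\le1$, then $f_\lambda(\D)\subset\D$. By the Denjoy-Wolff Theorem, orbits in $\D$ converge to a non-repelling fixed point. If $|\lambda|>1$, then all points with $|u|\ge1$ converge to an attracting fixed point outside $\overline\D$. We say that points in its basin \emph{escape}.

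If $t\le t_2$, let $p\in(0,1]$ be the point with $\rho=1$, and put $\lambda_0=p/m(p)^d\ge1$. The function $u/m(u)^d$ increases on $(0,p]$ and decreases on $[p,1]$. We have $\xi\ge p$ exactly when $t\le t_1$.

\begin{proposition}\label{PROP:LA}
For $q\ge3$ and $0<t<1$ we have $\cL=\cA$.
\end{proposition}

\begin{proof}
Suppose that (\ref{EQ:ACC}) holds. In the coordinate $u$ it reads $f_\lambda(v)=(1-q)\xi$ for the rooted tree and $\lambda m(v)^{d+1}=-1$ for the unrooted tree. Since $(q-1)\xi>1$, in both cases $v$ escapes if $|\lambda|>1$. So for any $\lambda$ the marked orbit converges to a non-repelling fixed point, which must be $v$.

In the rooted case this fixed point is $w_*$, whose multiplier is $d(1+b)/(1-t)>1$. In the unrooted case $v\,m(v)=-1$, so $v+1/v=-2\tau$ and the multiplier is $d$. Both are contradictions.
\end{proof}

\section{Proof of Theorem A}\label{SEC:A}

By Lemmas \ref{LEM:AL} and \ref{LEM:CRIT}, we must find the $z>0$ for which $\rho(L(z))\ge1$. If $t>t_2$, then $\rho<1$ on $(0,\infty)$ and there are none.

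Let $t\le t_2$. Then $\rho\ge1$ exactly on $[w_-,w_+]$. The function $\cZ$ decreases on this interval and increases elsewhere. Moreover $w_-\le\xi\le1$, and $1\le w_+$ exactly when $t\le t_1$.

The map $R_z$ is increasing, and $R_z(w)>w$ exactly when $z>\cZ(w)$. Since $\cZ(1)=1$, we have $L(1)=1$. For $z>1$, the point $L(z)$ is the first solution of $\cZ(w)=z$ to the right of $1$. For $z<1$ it is the first one to the left.

If $t\le t_1$, this gives $L(z)>w_+$ for $z>1$ and $L(z)<w_-$ for $z<1$. So only $z=1$ is active.

If $t_1<t\le t_2$, then $\cZ(w_+)$ is the minimum of $\cZ$ on $[w_-,\infty)$, and it is less than $1$. Hence $L(z)>w_+$, $L(z)=w_+$, or $L(z)<w_-$, according as $z$ is greater than, equal to, or less than $\cZ(w_+)$. So only $\cZ(w_+)$ is active. \qed

\section{Proof of Theorem B}\label{SEC:B}

\begin{lemma}\label{LEM:SCHW}
Let $g$ map an interval into a compact subset of its interior, with $g'<0$ and negative Schwarzian derivative. Let $w_0$ be its fixed point. If $|g'(w_0)|\le1$, all orbits converge to $w_0$. Otherwise all other orbits converge to an attracting cycle of period two.
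\end{lemma}

\begin{proof}
Every orbit converges to $w_0$ or to a cycle $w_1<w_0<w_2$. Suppose that such a cycle exists. The Mean Value Theorem gives points in $(w_1,w_0)$ and $(w_0,w_2)$ where $(g^2)'=1$. Negativity of the Schwarzian means that $((g^2)')^{-1/2}$ is strictly convex. Hence $(g^2)'(w_0)>1$ and $(g^2)'(w_1)<1$. Finally, since $g$ is injective, no other orbit converges to $w_0$ when $w_0$ is repelling.
\end{proof}

For $t>1$ and $z>0$ the map $R_z$ is decreasing on $(0,\infty)$. Its Schwarzian is negative, since it is a power of a M\"obius map. By Lemmas \ref{LEM:CRIT} and \ref{LEM:SCHW}, the parameter $z$ is active in exactly two situations:
\begin{itemize}
\item The fixed point is neutral. This means that $t\ge t_3$ and $z=\cZ(w_\pm)$.
\item The fixed point is the marked point and is not attracting. This means that $z=1$ and $\rho(1)\le-1$.
\end{itemize}
The last inequality is $(d+1-q)t\ge d+1$, and it implies $t\ge t_3$. Now apply Lemma \ref{LEM:AL}. \qed

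\section{Proof of Theorem C}\label{SEC:C}

\subsection{The main hyperbolic component}
Assume $t<t_2$, so that $d(1-\tau)/(1+\tau)>1$. The multiplier $\rho$ maps $\D$ conformally onto the complement of a segment in $(1,\infty)$. So each $\rho\in\overline\D$ determines a point $\alpha(\rho)\in\D$ and a parameter $\lambda(\rho)=\alpha/m(\alpha)^d$.

No $f_\lambda$ has two attracting fixed points in $\D$. For $|\lambda|\le1$ this is the Schwarz Lemma, and for $|\lambda|>1$ only one critical point is available. Thus $\lambda(\cdot)$ maps $\D$ conformally onto a bounded domain $\Omega$. Since $|m'|\ge(1-\tau)/(1+\tau)$ on $\T$, the map $f_\lambda$ expands $\T$ when $|\lambda|=1$. It follows that $\overline\D\subset\Omega$.

Let $\cH=\{\lambda\in\Omega:|\lambda|>1-\delta\}$ with $\delta>0$ small. On this connected set $f_\lambda$ has two attracting fixed points, so it is hyperbolic. The Julia set $J_\lambda$ therefore moves holomorphically \cite{MSS}, and it equals $\T$ at $\lambda=1$. So $J_\lambda$ is a Jordan curve, and there is an orientation-preserving homeomorphism $h_\lambda:\T\to J_\lambda$ with $f_\lambda(h_\lambda(\eta))=h_\lambda(\eta^d)$. It is unique up to rotation by $(d-1)$-th roots of unity. Locally it can be chosen jointly continuous and holomorphic in $\lambda$.

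\begin{proposition}\label{PROP:JORDAN}
Suppose that $y\in(p,1)$ escapes for every $\lambda\notin\Omega$. Then for each $\zeta\in\T$ the function
\[
F_\zeta(\lambda)=\prod_{\eta^{d-1}=\zeta}\big(h_\lambda(\eta)-y\big)
\]
has exactly one zero $\gamma_y(\zeta)$ in $\cH$, counted with multiplicity. The map $\gamma_y$ is continuous and injective. If $y=\xi$, then $\cA=\gamma_\xi(\T)$, and this curve separates $0$ from $\infty$.
\end{proposition}

\begin{proof}
Each $F_\zeta$ is single-valued and holomorphic on $\cH$. The parameters for which $y$ is not attracted to an attracting fixed point form a closed subset $K$ of $\C$. It avoids $\overline\D$ and $\C\setminus\Omega$, so it is a compact subset of $\cH$. It is the disjoint union of the zero sets of the $F_\zeta$. By Hurwitz's Theorem, the number of zeros does not depend on $\zeta$.

The zeros of $F_1$ are the parameters in $\cH$ for which $y$ is a repelling fixed point. The only candidate is $y/m(y)^d$. It lies in $\cH$, since $y$ does not escape there and $y/m(y)^d>1$. This zero is simple, because a branch $\beta(\lambda)$ of fixed points satisfies $\lambda=\beta/m(\beta)^d$, so that $\beta'\ne0$. Hence every $F_\zeta$ has one zero, and it depends continuously on $\zeta$.

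Let $y=\xi$. By (F1) we have $\cA\subset K$. If $\zeta$ is a root of unity, then $\gamma_\xi(\zeta)$ is active by (F2) and (\ref{EQ:COUNT}). So $\cA=K$. Finally, the complement of $K$ is the disjoint union of two open sets, one for each attracting fixed point. One contains the small parameters and the other the large ones.
\end{proof}

\begin{proof}[Proof of Theorem C(a)]
We have $\xi\ge1/(q-1)$, so $t\le t_0$ gives $b^{d-1}\le\xi/(4d)$. In particular $\tau^{d-1}\le1/8<e^{-2}<(\frac{d-1}{d+1})^{d-1}$, so $t<t_2$.

Since $\lambda'(0)=\tau^{1-d}/(d(1-\tau^2))$, Koebe's Theorem gives $|\lambda|>\tau^{1-d}/(4d)$ outside $\Omega$. There
\[
|f_\lambda(\xi)|>\frac{\xi^d\tau^{1-d}}{4d}=\frac{\xi}{4d\,b^{d-1}}\ge1,
\]
so $\xi$ escapes. Taking $\lambda=\lambda_0\notin\Omega$ shows that $\xi>p$. Now apply Propositions \ref{PROP:LA} and \ref{PROP:JORDAN}.
\end{proof}

\subsection{The three-state model on the binary tree}
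The next lemma is proved in Appendix \ref{APP:ESC}.

\begin{lemma}\label{LEM:ESC}
Let $q=3$, $d=2$, and $t\le1/4$.
\begin{itemize}
\item[(i)] For $\lambda\notin\Omega$, every $y\in[\xi,1]$ escapes. The only exception is $t=1/4$, $\lambda=\lambda_0$, $y=\xi=p$.
\item[(ii)] Let $t=1/4$ and let $\rho_j\to1$ in $\D$. If for each $j$ some point of $[\xi,1]$ does not escape at $\lambda(\rho_j)$, then $|1-\rho_j|^2=O(1-|\rho_j|)$.
\end{itemize}
\end{lemma}

For $t<1/4$, Theorem C(b) follows at once from Propositions \ref{PROP:LA} and \ref{PROP:JORDAN}. At $t=1/4$ the curve touches $\partial\Omega$, and we need one more step.

\begin{lemma}\label{LEM:ANGLE}
Let $q=3$, $d=2$, $t=1/4$. Suppose that $\lambda_j\in\cH$, $\lambda_j\to\lambda_0$, and $h_{\lambda_j}(\zeta_j)=y_j$, where $y_j\ge p$ and $y_j\to p$. Then $\zeta_j\to1$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Write $\lambda_j=\lambda(re^{i\theta})$; then $re^{i\theta}\to1$. On the inside $B_j\subset\D$ of the Julia set, $f_{\lambda_j}$ is conformally conjugate to $e^{i\theta}w(w+r)/(1+rw)$. This map has critical point $-c$ and critical value $-e^{i\theta}c^2$, where $1-r=(1-c)^2/(1+c^2)$. By Lemma \ref{LEM:ESC}(ii), $\theta=O(1-c)$. So the hyperbolic distance in $B_j$ between $-\tau$ and $0$ is bounded.

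The Riemann maps of $B_j$ centered at $-\tau$ thus converge to a univalent map whose image contains $0$. Hence a fixed Jordan domain $V$ containing $-\tau$ and $0$ lies in $B_j$ for all large $j$. On $\overline\D\setminus V$, the function $m(u)^2/u^2$ has a bounded continuous argument $A$ with $A(p)=0$.

Write $h=h_{\lambda_j}$. Choose a continuous argument $\vartheta(s)$ of $h(e^{is})$ such that
\[
\vartheta(2s)=2\vartheta(s)+\arg\lambda_j+A(h(e^{is})).
\]
The curve winds once around $0$, so $s=\lim2^{-k}\vartheta(2^ks)$. As $y_j>0$, we obtain
\[
\arg\zeta_j\equiv\arg\lambda_j+\sum_{k\ge0}2^{-k-1}A\big(f_{\lambda_j}^k(y_j)\big)\pmod{2\pi}.
\]
For each fixed $k$ we have $f^k_{\lambda_j}(y_j)\to p$. So the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem C(b) for $t=1/4$]
Proposition \ref{PROP:JORDAN} applies to every $y\in(p,1)$. By Lemma \ref{LEM:ESC}(i), the closed set $K$ of parameters for which $p$ is not attracted to an attracting fixed point lies in $\cH\cup\{\lambda_0\}$.

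Fix $\zeta\ne1$. As $y\downarrow p$, the limit points of $\gamma_y(\zeta)$ lie in $K$. They differ from $\lambda_0$ by Lemma \ref{LEM:ANGLE}. So $h_\lambda(\zeta)=p$ has a solution $\gamma(\zeta)\in\cH$. By Hurwitz's Theorem it is unique and continuous in $\zeta$.

The equation $h_\lambda(1)=p$ has no solution in $\cH$, so $\gamma(\zeta)\to\lambda_0$ as $\zeta\to1$. Setting $\gamma(1)=\lambda_0$ parametrizes $K$ as a Jordan curve. The last paragraph of the proof of Proposition \ref{PROP:JORDAN} shows that $K=\cA$ and that it separates $0$ from $\infty$.
\end{proof}

\section{Proof of Theorem D}\label{SEC:D}

By Proposition \ref{PROP:LA} and (F4), Part (a) reduces to the following statement.

\begin{proposition}\label{PROP:PERIODS}
Let $q\ge3$ and $t_1<t\le t_2$. There are parameters $\lambda$ for which $\xi$ is attracted to attracting cycles of arbitrarily large period.
\end{proposition}

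Each such attraction persists under a small change of $t$, so Part (b) follows as well. We prove Proposition \ref{PROP:PERIODS} in three steps. We pass to a family of horn maps, place the marked point in a Siegel disk, and then steer it into an attracting basin.

\subsection{Horn maps}
Put $f=f_{\lambda_0}$. The parabolic point $p$ has one attracting petal if $t<t_2$, and two if $t=t_2$. Let $\cP\subset\D$ be the basin of the petal to the left of $p$. It contains $[0,p)$, and hence $\xi$. The only critical value of $f$ in $\cP$ is $0$.

Let $\Phi:\cP\to\C$ be the attracting Fatou coordinate with $\Phi(0)=0$. It is real on $[0,p)$. Let $\Psi$ be the inverse repelling Fatou coordinate, extended meromorphically to $\C$. If $t=t_2$, we use the upper repelling petal. Thus $\Phi\circ f=\Phi+1$ and $f(\Psi(w))=\Psi(w+1)$. Normalize $\Psi$ so that $\Phi(\Psi(w))=w+o(1)$ as $\im w\to+\infty$. The \emph{Lavaurs maps} are $g_\sigma=\Psi(\Phi+\sigma)$.

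\begin{lemma}\label{LEM:LAV}
For each $\sigma\in\C$ there are $\lambda_n\to\lambda_0$ such that $f_{\lambda_n}^{n+j}\to g_{\sigma+j}$ locally uniformly on $\cP$, for every $j\in\Z$.
\end{lemma}

In the coordinate $\log u$, the parameter $\log\lambda$ is an additive constant. So for $t<t_2$ this is Lavaurs' Theorem \cite{Lav,Dou}. The two-petal case belongs to the theory of Oudkerk \cite{Oud}. We prove the statement we need in Appendix \ref{APP:LAV}.

The formula $H(e^{2\pi iw})=e^{2\pi i\Phi(\Psi(w))}$ defines the \emph{horn map} on the open set $\mathcal D=e^{2\pi i\Psi^{-1}(\cP)}\cup\{0\}$. We have $H(\zeta)=\zeta+h_2\zeta^2+\cdots$ near $0$. Put
\[
H_\varrho(\zeta)=H(\varrho\zeta),\qquad \zeta_0=e^{2\pi i\Phi(\xi)}.
\]
The essential point is that $|\zeta_0|=1$. We need the following known properties; compare \cite{Shi,BE,Che}.
\begin{itemize}
\item[(H1)] \emph{$H$ is a covering over $\C\setminus\{0,1\}$.} Indeed, $\Phi$ is a covering over $\C\setminus\Z$. Also $\Psi$ is a covering away from the closure of the postcritical set, which meets $\cP$ inside $\Phi^{-1}(\Z)$. Consequently, the local inverse of $H$ at $0$ extends univalently to every simply connected domain in $\C\setminus\{1\}$ that contains $0$.
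\item[(H2)] \emph{$1$ is a critical value of $H$.} The point $-\tau$ is not exceptional, so $\Psi$ takes this value. It is a critical point of $\Phi$, and $\Phi(-\tau)=-1$.
\item[(H3)] \emph{No iterate of $H_\varrho$ is the identity near $0$.} Such an iterate would be a covering over the complement of a finite set, so its domain would omit only finitely many points. But $\mathcal D$ omits an open set, because $\Psi$ takes values outside $\overline\D$.
\item[(H4)] \emph{$h_2\ne0$.} Otherwise $H$ has at least two attracting petals, and the basin of one of them omits $1$. By (H1), its inverse Fatou coordinate would extend to a univalent map $\C\to\C\setminus\{0,1\}$, which is impossible.
\end{itemize}

\subsection{Capture by a Siegel disk}

\begin{lemma}\label{LEM:SIEGEL}
Suppose $\zeta_0\ne1$. Then there are $\varrho_0\in\T$, not a root of unity, and a univalent map $\chi:\D\to\C$ with $\chi(0)=0$, such that $H_{\varrho_0}(\chi(w))=\chi(\varrho_0w)$ and $\zeta_0\in\chi(\D)$.
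\end{lemma}

\begin{proof}
For $0<|\varrho|<1$, let $\phi_\varrho=\lim\varrho^{-n}H_\varrho^n$ be the Koenigs coordinate and $\psi_\varrho$ its local inverse. Let $r$ be the largest radius such that $\psi_\varrho$ extends to a univalent map from $\{|w|<r\}$ into $\C\setminus\{1\}$. Koebe's Theorem gives $r\le4$.

By (H1), the formula $\psi_\varrho(w)=\varrho^{-1}H^{-1}(\psi_\varrho(\varrho w))$ extends $\psi_\varrho$ univalently to $|w|<r/|\varrho|$. By maximality, it takes the value $1$ on $|w|=r$. Hence $r=|\phi_\varrho(1)|$. The maps $\chi_\varrho(w)=\psi_\varrho(\phi_\varrho(1)w)$ are therefore univalent on a neighborhood of $\overline\D$, holomorphic in $\varrho$, and satisfy $|\chi_\varrho'(0)|\le4$.

Define $U(\varrho)=-\log|\chi_\varrho^{-1}(\zeta_0)|$ if $\zeta_0\in\chi_\varrho(\D)$, and $U(\varrho)=0$ otherwise. This function is continuous, and harmonic where it is positive. It is bounded by Koebe's growth theorem. So it extends to a bounded subharmonic function on $\D$. For small $\varrho$,
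\[
\chi_\varrho^{-1}(\zeta_0)=\frac{\phi_\varrho(\zeta_0)}{\phi_\varrho(1)}=\zeta_0\big(1+h_2(\zeta_0-1)\varrho+O(\varrho^2)\big).
\]
Since $|\zeta_0|=1$ and $h_2(\zeta_0-1)\ne0$, the function $U$ is positive somewhere.

By the Poisson inequality and Fatou's Lemma, $\limsup_{s\uparrow1}U(s\varrho_0)>0$ for a set of $\varrho_0\in\T$ of positive length. Choose one that is not a root of unity. Along a suitable sequence, $\chi_\varrho$ converges to a map $\chi$ that takes the value $\zeta_0$ in $\D$. So $\chi$ is nonconstant. By Hurwitz's Theorem it is univalent and omits $1$. The functional equation passes to the limit near $0$, and it holds on $\D$ by (H1).
\end{proof}

\subsection{Capture by an attracting cycle}

\begin{lemma}\label{LEM:STEER}
For some $\varrho\in\C^*$, the orbit of $\zeta_0$ under $H_\varrho$ converges to an attracting cycle in $\C^*$.
\end{lemma}

\begin{proof}
If $\zeta_0=1$, use (H2) to choose a critical point $\varrho$ of $H$ with $H(\varrho)=1$. Then $1$ is a superattracting fixed point of $H_\varrho$.

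Otherwise take $\varrho_0$ and $\chi$ from Lemma \ref{LEM:SIEGEL}. Put $P_\varrho=\chi^{-1}\circ H_\varrho\circ\chi$ and $w_0=\chi^{-1}(\zeta_0)\ne0$. Fix $|w_0|<r_0<r_1<1$. Let $\varrho_k$ be the primitive $k$-th root of unity given by a continued fraction convergent, so that $\varrho_k-\varrho_0=O(k^{-2})$. All limits below are taken as $k\to\infty$.

\smallskip\noindent
{\bf Step 1: The return map.} Let $\varrho=\varrho_ke^{s/k}$ with $|s|\le1/k$. On $|w|\le r_1$, the first $k$ iterates of $P_\varrho$ are $O(1/k)$-close to rotations, together with their derivatives. Write $P_\varrho^k(w)=we^{A(s,w)}$ with $A=O(1/k)$. The chain rule gives
\[
\partial_sA=\frac1k\sum_{j<k}\kappa(\varrho_0^jw)+o(1),\qquad \kappa=\varrho\,\partial_\varrho\log P_\varrho\big|_{\varrho_0}.
\]
Here $\kappa$ is holomorphic and $\kappa(0)=1$. By equidistribution, the average tends uniformly to $1$. Thus
\begin{equation}\label{EQ:RETURN}
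A(s,w)=G(w)+s\,(1+o(1)),\qquad G=A(0,\cdot).
\end{equation}
By (H3), $G\not\equiv0$. The number of petals of $P_{\varrho_k}$ is a multiple of $k$, so $G$ vanishes at $0$ to order at least $k$.

\smallskip\noindent
{\bf Step 2: A window in which $G$ is an exponential.} The function $B(\ell)=\log\max_{|w|=e^\ell}|G|$ is convex, with right derivative $B'\ge k$. Put $K=k^{1/3}$, $\ell_0=\log r_0$, and $\ell_{j+1}=\ell_j+2K/B'(\ell_j)$. As long as $B'(\ell_{j+1})>(1+1/K)B'(\ell_j)$, we have $\ell_{j+1}-\ell_0\le2K(K+1)/k=o(1)$. Since $B'$ is locally bounded, this cannot go on forever. So on some $[\ell_j,\ell_{j+1}]$ we have $\nu\le B'\le(1+1/K)\nu$, where $\nu=B'(\ell_j)$.

Let $\ell$ be the midpoint of this interval and $\mu=e^{B(\ell)}$. Let $w_1$ be a point of $|w|=e^\ell$ with $|G(w_1)|=\mu$. By convexity $\mu=O(e^{-c_0\nu})$ for a fixed $c_0>0$, so $\nu\mu\to0$. Use the coordinate $y$ defined by $w=w_1e^{y/\nu}$. For $|\re y|\le K$,
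\[
|G|/\mu\le\exp\big(\re y+|\re y|/K\big).
\]
By Liouville's Theorem, $G/G(w_1)\to e^y$ locally uniformly. After rotating $w_1$ by an angle at most $\pi/\nu$, we have $G/\mu\to-e^y$. Also $|G|/\mu\le e^{-5}$ on the whole half-plane $\re y\le-5$.

\smallskip\noindent
{\bf Step 3: Steering.} Take $s=\mu c$, where $c=1+i\eta$ and $|\eta|\le1/10$. By (\ref{EQ:RETURN}), the map $P_\varrho^k$ becomes
\[
y\mapsto y+\nu\mu\big(c+G/\mu+o(1)\big).
\]
Choose $j<k$, independent of $\eta$, such that the argument of $P_\varrho^j(w_0)$ is within $o(1)$ of $\arg w_1$. This point has a coordinate $y_0$ with $\re y_0/\nu\to\log(|w_0|/r_0)<0$ and $\im y_0=o(\nu)$.

Join the successive iterates of $y_0$ by segments. Until it reaches $\re y=-5$, this polygon moves to the right with slope within $1/50$ of $\eta$. Its crossing point with that line is continuous in $\eta$. It lies above the real axis for $\eta=1/10$ and below it for $\eta=-1/10$. So for some $\eta$ the crossing point is $-5$, and the orbit contains a point $-5+o(1)$. Pass to a subsequence along which these $\eta$ converge.

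From then on the orbit is an Euler scheme, with step $\nu\mu\to0$, for $\dot y=c-e^y$. The solution starting at $-5$ is
\[
e^{-y(x)}=1/c+(e^5-1/c)e^{-cx},\qquad x\ge0.
\]
It never blows up. Indeed, $e^{cx}=1-ce^5$ would force $x<6$, and then the two sides have real parts of opposite signs. So it converges to a zero $y_*$ of $c-e^y$, at which the derivative is $-c$. For large $k$, the return map contracts a fixed small disk about $y_*$ into itself, and the orbit enters this disk. It therefore converges to an attracting fixed point of $P_\varrho^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:PERIODS}]
Write the parameter from Lemma \ref{LEM:STEER} as $\varrho=e^{2\pi i\sigma}$. The map $\mathcal E(w)=\Phi(\Psi(w+\sigma))$ is a lift of $H_\varrho$. So for some $k\ge1$ and $j\in\Z$, the orbit of $\Phi(\xi)$ under $\mathcal E^k-j$ converges to an attracting fixed point.

Put $\mathcal G=g_{\sigma-j}\circ g_\sigma^{k-1}$. Then $\mathcal G=N\circ\Phi$ and $\mathcal E^k-j=\Phi\circ N$, where $N=\Psi(\mathcal E^{k-1}+\sigma-j)$. Hence the orbit of $\xi$ under $\mathcal G$ converges to an attracting fixed point $u_*\in\cP$.

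By Lemma \ref{LEM:LAV}, $f_{\lambda_n}^{kn-j}\to\mathcal G$ near this orbit and near $u_*$. So for large $n$, the point $\xi$ is attracted to an attracting periodic point of $f_{\lambda_n}$, and these points tend to $u_*$. Their periods tend to infinity, because $u_*\in\cP$ is not periodic for $f$.
\end{proof}

\subsection{High temperature}
\begin{proof}[Proof of Theorem D(c)]
For large $\lambda$ the marked point is attracted to a fixed point. By (F4), it suffices to find a parameter for which it is attracted to a cycle of period two.

For real $\lambda<-1$ there are fixed points $\beta\in(-1,-\tau)$ and $\alpha\in(-\tau,0)$, and an attracting one outside $\overline\D$. As $\lambda$ decreases, $\beta$ increases and the negative multiplier $\rho_\alpha$ decreases. Let $\lambda_-<-1$ be the parameter with $\rho_\alpha=-1$, and $\lambda_1$ the one with $m(\beta)=-m(\xi)$. We claim that $\lambda_1<\lambda_-$ when $t>t_4$.

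Evaluate the cubic $u(1+\tau u)^2-\lambda(u+\tau)^2$ at $0$, $-\tau$ and $-1/\tau$. This shows that the product of the three multipliers is $c=8\tau^2/(1-\tau^2)$. By the holomorphic index formula, their sum is $c+2$. At $\lambda_1$, the point $\beta$ corresponds to the solution of $M(w)=-1$, so $\rho_\beta=2(1+t)(a+b)/(a-bt)$. If $\rho_o$ is the third multiplier, then
\[
(1+\rho_\alpha)(1+\rho_o)=3+c-\rho_\beta+\frac c{\rho_\beta}
=(1-t)\,\frac{1+(q-2)t-(2q^2-7q+7)t^2}{(1+t)(1+b)(a+b)}.
\]
This is negative for $t>t_4$. So $\rho_\alpha<-1$ at $\lambda_1$, which proves the claim.

At $\lambda_-$ we therefore have $\tau<m(\xi)<|m(\beta)|$. The interval $I=\{u\in\mathbb R:|m(u)|<|m(\beta)|\}$ contains $\xi$, and it is mapped onto $(\beta,0]\subset I$. There is no cycle of period two, since $\alpha$ accounts for three of the five fixed points of $f_{\lambda_-}^2$. By Coppel's Theorem \cite{Cop}, all orbits of an interval map without such cycles converge. So the orbit of $\xi$ converges to $\alpha$.

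The Schwarzian derivative is negative, so some small closed interval $I_0$ around $\alpha$ is mapped into its own interior. For $\lambda$ slightly less than $\lambda_-$, this is still true, the orbit of $\xi$ still enters $I_0$, and $\alpha$ is repelling. By (\ref{EQ:COUNT}), we can choose $\lambda$ so that the orbit does not land on $\alpha$. By Lemma \ref{LEM:SCHW}, it converges to an attracting cycle of period two.
\end{proof}

\appendix

\section{Proof of Lemma \ref{LEM:ESC}}\label{APP:ESC}

Write $z=e^{-2\eps}$ with $\eps=\eps_1+i\eps_2$. By symmetry we may assume $0\le\eps_2\le\pi/2$. If $\eps_2=0$ and $\lambda\ge\lambda_0$, then $f_\lambda(u)>u$ on $[\xi,1]$, apart from the stated exception. So we assume $\eps_2>0$. Put
\[
E=E_1+iE_2=\tanh(\eps/2),\qquad N=|E|^2\le1,\qquad \sigma=\frac{E_2}{E_1}=\frac{\sin\eps_2}{\sinh\eps_1}\le\frac{\eps_2}{\eps_1}.
\]
Note that $2E_1=(1+N)\tanh\eps_1$.

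\subsection*{Step 1: The parameters outside $\Omega$}
We show that $\lambda\notin\Omega$ implies $\eps_1>0$ and
\begin{equation}\label{EQ:OUT}
\sigma^2+\sigma^4\le72\,\eps_1\ \text{ if }\tanh\eps_1\le\tfrac19,\qquad\quad \sigma^2\le8\ \text{ if }\tanh\eps_1\le\tfrac16.
\end{equation}
Let $h=(1-9\tau^2)/(1-\tau^2)\in[\frac19,1)$. Differentiating the formulae of Section \ref{SEC:NF} gives
\[
d\log\lambda=\frac{2(1-\rho)\,d\rho}{\rho\sqrt{\rho^2-(5-h)\rho+4}}.
\]
Take $\rho=e^{i\theta}$ with $0\le\theta<\pi$, and put $r=\tan(\theta/2)$. Then along $\partial\Omega$,
\begin{equation}\label{EQ:ODE}
d\eps=\frac{2\,d\log(1+r^2)}{\sqrt{h-(10-h)r^2-6ir}}.
\end{equation}
The curve starts at a real point $\eps_0\ge0$, because $\xi\ge p$.

Write the square root as $\sqrt k\,(1-i\psi)$ and put $v=\psi^2$. Then $k\psi=3r$ and
\[
k(1-v)+\tfrac{10-h}9k^2v=h,\qquad d\eps_1=\frac{2\,d\log(1+k^2v/9)}{\sqrt k\,(1+v)},\qquad d\eps_2=\psi\,d\eps_1.
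\]
Solving gives $r^2=k(k-h)/(9-(10-h)k)$ and $v=9(1-h/k)/(9-(10-h)k)$. So $k<1$ and $v$ increase with $\theta$. Both $\eps_1$ and $\eps_2$ increase, and the parameters outside $\Omega$ lie on or to the right of this curve.

Let $0\le v\le4$ and $k_0=0.1+0.15v$. The convex function $\varphi(k)=k(1-v)+1.1k^2v$ vanishes at $0$, and it is at least $1/9$ at our value of $k$. On the other hand,
\[
\varphi(k_0)=0.1+0.061v-0.117v^2+0.02475v^3<1/9.
\]
Indeed, this is at most $0.1+0.061v-0.09v^2<0.111$ on $[0,1]$, and at most $0.1$ on $[1,4]$. Hence $k\ge k_0$.

Put $G=2k^{-1/2}\log(1+k^2v/9)$. We use $\log(1+y)\ge2y/(2+y)$, and $(1+y)^{3/2}\ge(1+y)(1+0.27y)\ge1+y+\frac8{27}y^2$ for $0\le y\le6$. These give
\[
G\ge\frac{4k^{3/2}v}{18+k^2v}\ge\frac{v\,k_0^{3/2}}5\ge\frac{v+\frac32v^2+\frac23v^3}{162}=:G_*.
\]
Since $k$ increases, $d\eps_1\ge dG/(1+v)$. Integration by parts yields
\[
\eps_1-\eps_0\ge\int_0^v\frac{dG_*}{1+v}=\frac{v+v^2}{162}\qquad(v\le4).
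\]
At $v=4$ this exceeds $0.123>\operatorname{artanh}\frac19$.

For $4\le v\le8$ we have $k\ge0.7$, so
\[
\frac{d\eps_1}{dv}\ge\frac{2k^{3/2}}{(1+v)(9+k^2v)}\ge\frac{0.09}{1+v}.
\]
Thus $\eps_1>0.175>\operatorname{artanh}\frac16$ at $v=8$. Since $\sigma\le\psi$, the second half of (\ref{EQ:OUT}) follows.

If $\tanh\eps_1\le\frac19$, we get $\sigma\le\int_0^1\psi_*(y)\,dy$, where $\psi_*^2+\psi_*^4=162\,\eps_1y$. H\"older's inequality gives $\sigma^2\le\frac23\int_0^1\psi_*^2y^{-1/2}dy$ and $\sigma^4\le(\frac67)^3\int_0^1\psi_*^4y^{-1/2}dy$. As $(\frac67)^3<\frac23$, the sum is at most $\frac49\cdot162\,\eps_1=72\eps_1$. This proves (\ref{EQ:OUT}).

\subsection*{Step 2: A change of coordinates}
Write $u=\xi\big(\frac{1+S}{1-S}\big)^2$. The points $S$ and $1/S$ give the same $u$, and $[\xi,1]$ comes from $S\in[0,1)$. The map $f_\lambda$ becomes $S\mapsto\tilde S\mapsto S'$, where
\[
\tilde S=\frac{cS}{1-\kappa S+S^2},\qquad S'=\frac{\tilde S+E}{1+\tilde SE},\qquad \kappa=\frac{2t}{1+2t}\le\frac13,\quad c=2-3\kappa.
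\]
Write $S=x+iy$, $n=|S|^2$ and $s=y/x$, and use the same letters with tildes or primes for $\tilde S$ and $S'$. With $D=|1-\kappa S+S^2|^2$,
\begin{align}
D\tilde S&=c\big(x(1+n)-\kappa n\big)+ic\,y(1-n),\qquad \tilde n=c^2n/D,\label{EQ:REAL}\\
|1+\tilde SE|^2S'&=\tilde x(1+N)+E_1(1+\tilde n)+i\big(\tilde y(1-N)+E_2(1-\tilde n)\big).\label{EQ:ADD}
\end{align}
Since $1/\xi\le\sqrt{2.5}$, we have $|u|\ge1$ whenever $2x/(1+n)\ge0.226$. The step $\tilde S\mapsto S'$ multiplies $|u|$ by $e^{2\eps_1}>1$.

\subsection*{Step 3: An invariant sector when $\tanh\eps_1>1/9$}
Let $\lambda\notin\Omega$, and let $0<|S|\le1$ with $|y|\le\sigma x$. By (\ref{EQ:REAL}) and (\ref{EQ:ADD}),
\[
|1-\kappa S+S^2+cES|^2\,(\sigma x'-|y'|)\ge\sigma cn\,\Lambda,
\]
where
\[
\Lambda=2x\Big(1+\frac Nn\Big)-\kappa(1+N)+2E_1\min\Big(c,\frac D{cn}\Big).
\]
The first term of $\Lambda$ is at least $4x|E|/|S|\ge4E_1$. We check that $\Lambda>0$.
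\begin{itemize}
\item If $\tanh\eps_1>\frac16$, then $4E_1>(1+N)/3$.
\item If $\tanh\eps_1\le\frac16$ and $|S|>\frac12$, then $x>\frac16$ by (\ref{EQ:OUT}). So the first term exceeds $(1+N)/3$.
\item If $|S|\le\frac12$, then $D/n=|1/S+S-\kappa|^2\ge1$. The minimum is then at least $1/c\ge3\kappa$, so $\Lambda\ge\kappa(18E_1-1-N)>0$.
\end{itemize}
The sector $|y|\le\sigma x$ is symmetric under $S\mapsto1/S$. So, with its vertex removed, it is mapped into its interior. By Montel's Theorem, the interior lies in one Fatou component. It contains $S=1$, that is $u=\infty$, so it escapes. The vertex is mapped to $E$, so it escapes too.

\subsection*{Step 4: A trapping region}
Now assume only that $0<\tanh\eps_1\le1/9$ and $\sigma^2+\sigma^4\le72\eps_1$. We show that $[0,1)$ escapes. These assumptions give $\eps_1<0.112$, $\sigma^2\le2.5$, and $0.497\eps_1\le E_1\le0.06$. Hence
\[
\sigma^2+\sigma^4\le145E_1.
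\]

First we observe that
\begin{equation}\label{EQ:EXIT}
|S|\le1,\quad x\ge\tfrac18,\quad s^2\le\sigma^2+40x^2+7x\qquad\Longrightarrow\qquad|u|\ge1.
\end{equation}
This is clear for $x\ge0.226$. On $[\frac18,0.226]$, the ratio $(1+n)/x$ is at most $1/x+3.5x+7x^2+40x^3$. This convex function is at most $8.63$ at both endpoints, and $2/8.63>0.226$.

Let
\[
\mathcal T=\{0<x\le\tfrac18,\ y\ge0,\ s^2\le\sigma^2+40x^2\}.
\]
It contains $(0,\frac18]$ and the image $E$ of $0$. It suffices to prove that each $S\in\mathcal T$ either escapes, or has $S'\in\mathcal T$ and $x'\ge x+E_1/2$.

On $\mathcal T$ we have $1+s^2\le4.125$ and $n\le0.0645$. Put
\[
\omega=1-x(1+s^2)(\kappa-x)\ge0.89,\qquad g=\frac{1-n}\omega=1+\frac{x(1+s^2)(\kappa-2x)}\omega\le1.065,
\]
where we used $x(\kappa-2x)\le1/72$. By (\ref{EQ:REAL}),
\[
\tilde s=gs,\qquad D=\frac{\omega^2+s^2(1-n)^2}{1+s^2}\ge0.89^2,\qquad \tilde x=cx_1,\quad\text{where}\quad x_1=\frac{x(1+s^2)}{\omega(1+\tilde s^2)}.
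\]
In particular $|\tilde S|<1$ and $\tilde y\ge0$. We claim that
\begin{equation}\label{EQ:MID}
\tilde s^2\le\sigma^2+40\tilde x^2+115E_1\tilde x,\qquad \tilde x\ge x-0.46E_1.
\end{equation}

If $2x>\kappa$, then $g<1$, so $\tilde s\le s$ and $\tilde x\ge cx/\omega$. Here $\omega\le c$: either $x\le\kappa$ and $\omega\le1$, or $\kappa<\frac18$ and $c>1+n\ge\omega$. Thus $\tilde x\ge x$, and (\ref{EQ:MID}) holds.

If $2x\le\kappa$, put $\chi=gx/x_1=(1-n)(1+\tilde s^2)/(1+s^2)$. Since $g(1+g)\le2.2$ and $x(0.7334-5.4x)\le1/40$,
\[
\chi-1=s^2x\big(g(1+g)(\kappa-2x)-x\big)-x^2\le\frac{s^2}{40}-x^2\le\frac{\sigma^2}{40}.
\]
So $x_1\ge x/\chi\ge x-\sigma^2/320\ge x-0.46E_1$. Moreover,
\[
\tilde s^2-\sigma^2-40x_1^2\le\sigma^2(g^2-1)+40x_1^2(\chi^2-1).
\]
The last term is nonpositive if $\chi\le1$, and otherwise it is at most $2gxx_1\sigma^2\le2.13\,xx_1\sigma^2$. For the first term,
\begin{align*}
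g^2-1&=x_1(1+g)(1+g^2s^2)(\kappa-2x)\\
&\le2.065\,x_1\Big(\tfrac13-2x+1.135\big(\tfrac13\sigma^2+\tfrac{40}{72}x\big)\Big)\le x_1(0.69+0.79\sigma^2-2.8x).
\end{align*}
The total is at most $0.79(\sigma^2+\sigma^4)x_1\le115E_1x_1$. As $\tilde x\ge x_1$, this proves (\ref{EQ:MID}).

If $\tilde x\ge\frac18$, then $S$ escapes by (\ref{EQ:EXIT}). Let $\tilde x<\frac18$. Expanding (\ref{EQ:ADD}) gives
\[
x'=\frac{(\tilde x+E_1)(1+\tilde xE_1)+\tilde xE_2^2+E_1\tilde y^2}{(1+\tilde xE_1)^2+\tilde x^2E_2^2+E_1^2\tilde y^2-\tilde yE_2(2-\tilde yE_2)}\ge\frac{\tilde x+E_1}{1+\tilde xE_1}\ge\tilde x+0.97E_1.
\]
So $x'\ge x+E_1/2$. Also $|S'|\le1$ and $0\le s'\le(\tilde x\tilde s+E_1\sigma)/(\tilde x+E_1)$. By convexity of the square and (\ref{EQ:MID}),
\[
s'^2-\sigma^2\le\frac{\tilde x^2(40\tilde x+115E_1)}{\tilde x+E_1}\le40\tilde x^2+75\tilde xE_1\le40x'^2.
\]
Hence $S'\in\mathcal T$, or $S'$ escapes by (\ref{EQ:EXIT}). Together with Steps 1 and 3, this proves Part (i).

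\subsection*{Step 5: Proof of Part (ii)}
Here $h=1/9$ and $\eps_0=0$. Suppose that $1-|\rho_j|=o(|1-\rho_j|^2)$ along a subsequence. By symmetry we may take $\theta=\arg\rho_j>0$. Since $d\eps/d\rho$ vanishes at $\rho=1$, Equation (\ref{EQ:ODE}) gives
\[
\eps=\tfrac32\theta^2+\tfrac{27}2i\theta^3+o(\theta^3).
\]
So $(\sigma^2+\sigma^4)/\eps_1\to54<72$. By Step 4, all of $[\xi,1]$ escapes for large $j$, a contradiction. \qed

\section{Proof of Lemma \ref{LEM:LAV} for $t=t_2$}\label{APP:LAV}

Here $p=\lambda_0=1$, and $d\log m(e^y)$ is odd in $y$ with a negative cubic term. In a positive multiple $y$ of $\log u$, the family becomes
\[
F(y)=y+Q(y),\qquad Q(y)=\epsilon-y^3+O(y^5),
\]
where $\epsilon$ is a positive multiple of $\log\lambda$.

\subsection*{The model flow}
The integral $\int_0^YdY/(1-Y^3)$ maps the slit sector $\{|\arg Y|<\pi/3\}\setminus[1,\infty)$ conformally onto the union of a triangle and a horizontal half-strip. The triangle has vertices $0$ and $\frac{2\pi}{3\sqrt3}e^{\pm i\pi/3}$, and the half-strip is attached to its vertical side. Put $\alpha=\sqrt{2\pi/3}\,e^{3\pi i/4}$. Inverting the integral and setting $y=\alpha Y$, we obtain a solution of $\Upsilon'=\alpha^3-\Upsilon^3$ on the rhombus
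\[
\mathcal R=\{|\arg Z|\le\pi/8,\ |\arg(1-Z)|\le\pi/8\}\setminus\{0,1\}.
\]
Its derivative does not vanish. It satisfies $\Upsilon\sim-(2Z)^{-1/2}$ at $0$ and $\Upsilon\sim i(2-2Z)^{-1/2}$ at $1$.

For large $T$ with $|\arg T|<\pi/16$, take $\epsilon=\alpha^3T^{-3/2}$. Use the coordinate $Z\in T\mathcal R$ given by $y=T^{-1/2}\Upsilon(Z/T)$. With $\delta=\min(|Z|,|T-Z|)$, we have $y=O(\delta^{-1/2})$ and $|\epsilon-y^3|\asymp\delta^{-3/2}$. Cut off fixed neighborhoods of the two tips, so that the domain stays convex and $\delta$ is large. Then $F$ reads $Z\mapsto Z+1+O(1/\delta)$.

\subsection*{An approximate Fatou coordinate}
Let $W_T(Z)$ be a primitive of $(1+Q'/2)\,dy/Q$. Then $W_T'=1+O(1/\delta)$, so $W_T$ is injective. Since $Q'=O(1/\delta)$ and $QQ''=O(\delta^{-2})$,
\begin{equation}\label{EQ:ABEL}
W_T\circ F-W_T=\int_0^1\frac{1+Q'/2+O(\delta^{-2})}{1+sQ'+O(\delta^{-2})}\,ds=1+O(\delta^{-2}).
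\end{equation}

For $\epsilon=0$, the same construction gives primitives $W_-$ and $W_+$ in the left attracting petal and the upper repelling petal. The errors in (\ref{EQ:ABEL}) are summable along orbits. So we can normalize them by $W_-=\Phi+o(1)$ and $W_+=\Psi^{-1}+o(1)$ as $y\to0$.

Normalize $W_T$ to agree with $W_-$ at a fixed value of $Z$. Define $I(T)$ by requiring $W_T-I(T)$ to agree with $W_+$ at a fixed value of $Z-T$. As $T\to\infty$, we have $W_T\to W_-$ at the left end and $W_T-I(T)\to W_+$ at the right end. Moreover $I$ is holomorphic and $I(T)=T+O(\log|T|)$. By Rouch\'e's Theorem, there is $T_n=n+O(\log n)$ with $I(T_n)=n-\sigma$. This defines $\lambda_n$.

\subsection*{Passing through the gate}
We have $W_T=Z+O(\log\delta)$ on the left half and $W_T-I(T)=Z-T+O(\log\delta)$ on the right half. So for each $C$, the image of $W_{T_n}$ contains $\{k_0\le\re w\le n-k_0,\ |\im w|\le C\}$, with $k_0$ independent of $n$. The preimages of these points lie well inside the domain and have $\delta\asymp\min(\re w,n-\re w)$.

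Let $u$ range over a compact subset of $\cP$. Fix a large $k$ and let $n\to\infty$. Write $o_k(1)$ for errors whose upper limit in $n$ tends to $0$ as $k\to\infty$. By (\ref{EQ:ABEL}) and induction on $l$,
\[
W_{T_n}\big(f_{\lambda_n}^l(u)\big)=\Phi(u)+l+o_k(1)\qquad(k\le l\le n-k).
\]
So every limit of $f_{\lambda_n}^{n-k}(u)$ has the form $\Psi(\Phi(u)+\sigma-k+o_k(1))$. Applying $k+j$ further iterates, every limit of $f_{\lambda_n}^{n+j}(u)$ has the form $\Psi(\Phi(u)+\sigma+j+o_k(1))$. Now let $k\to\infty$. \qed

\section{Derivation of the renormalization map (Proof of Theorem E)}\label{APP:REN}

Let $A_n$ and $B_n$ be the contributions to the rooted partition function from the configurations with root spin $0$ and $1$. By symmetry of the nonzero spins, $Z_n=A_n+(q-1)B_n$. Also $(A_0,B_0)=(1,z)$. Joining $k$ trees of depth $n-1$ to a new root gives the contributions
\[
A=(A_{n-1}+bB_{n-1})^k,\qquad B=z\,(tA_{n-1}+aB_{n-1})^k.
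\]
For $z\ne0$ these never vanish together, by induction, because $a-bt\ne0$. Taking $k=d$ and using $M(1)=1$, we get $B_{n-1}/A_{n-1}=R_z^n(1)$. The partition function $A+(q-1)B$ vanishes exactly when $B/A=zM(R_z^n(1))^k$ equals $1/(1-q)$. Finally, $Z_n(0,t)=1$. \qed

\end{document}
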